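\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\def\W{\mathcal W}
\def\D{\mathcal D}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\L{\mathrm L}
\def\H{\mathrm H}
\def\d{\,\mathrm d}
\def\e{\mathrm e}
\def\ii{\mathrm i}
\def\p{\partial}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\wick}[1]{{:}#1{:}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Local wellposedness of the 2d Anderson-Gross-Pitaevskii equation\\ without paracontrolled calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Mackowiak's local wellposedness theorem for the two-dimensional Gross-Pitaevskii equation with a rough potential, such as the spatial white noise, and of the Strichartz estimates on which it rests. Only the quadratic form of the renormalized operator is used. Mollifying one weight in this form shows that spectrally localized linear solutions are, after the exponential transform, approximate solutions for the harmonic oscillator. No paraproduct and no description of the operator domain are needed. For a potential of regularity $-1-\kappa$, the loss of derivatives also drops from $\frac1p+\kappa$ to $\frac{1+\kappa}{p}$.
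\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{Eq:AGP}
\begin{cases}
\ii\p_t u+\wick{H+\xi}\,u+\lambda|u|^{2\gamma}u=0, & t>0,\ x\in\R^2,\\
u(0)=u_0,
\end{cases}
\end{equation}
where $H=\Delta-|x|^2$, $\lambda\in\R$, $\gamma\in\N^*$, and $\wick{H+\xi}$ is a renormalized sum of $H$ and a real distribution $\xi$. The leading example is the spatial white noise, for which \eqref{Eq:AGP} is an idealized description of a trapped condensate in a disordered medium.

The renormalization rests on the exponential transform of Hairer and Labb\'e \cite{HL}, which was brought to Schr\"odinger equations in \cite{DW} and to \eqref{Eq:AGP} in \cite{Mac1}. If $-HY=\xi$ and $\rho=\e^Y$, then formally
$$(H+\xi)(\rho v)=\rho\left(Hv+2\nabla Y\cdot\nabla v+|x|^2Yv+|\nabla Y|^2v\right),$$
and one replaces the undefined square $|\nabla Y|^2$ by a given distribution $Z$. Following \cite{Mac2}, we fix a real-valued pair $(Y,Z)$ in Hermite-Sobolev spaces (see Section \ref{Sec:Prelim}) such that
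\begin{equation}\label{Eq:Noise}
(Y,Z)\in\W^{1-s,q}\times\W^{-s,q},\qquad 0<\kappa<\frac12,\qquad \frac2\kappa<q<+\infty,\qquad 0<s<\kappa-\frac2q .
\end{equation}
For the white noise, such a pair exists almost surely with $\kappa$ as small as one wishes \cite{Mac1}. We set $\D^{\sigma,r}=\rho\W^{\sigma,r}$ for $0\le\sigma<2$, with $|u|_{\D^{\sigma,r}}=|\rho^{-1}u|_{\W^{\sigma,r}}$. Then $-\wick{H+\xi}$ is defined as the self-adjoint operator of the following form on $\D^{1,2}$:
\begin{equation}\label{Eq:Form}
a(\rho v,\rho w)=\int_{\R^2}\left(\nabla v\cdot\nabla\overline w+|x|^2(1-Y)v\overline w\right)\rho^2\d x-\langle Z,\rho^2v\overline w\rangle .
\end{equation}
This construction is that of \cite{Mac2}; for the torus, see \cite{MO}. From now on we write $A=\wick{H+\xi}$.

To solve \eqref{Eq:AGP} at low regularity, one needs Strichartz estimates for $\e^{\ii tA}$. The usual way to prove such estimates with a loss of derivatives is to work on time intervals whose length depends on the frequency \cite{BC,Tataru,ST,KT,BGT}. For Anderson operators, this was done on tori in \cite{Zach}, on compact surfaces in \cite{MZ1}, for $A$ in \cite{Mac2}, and on the full space without confinement in \cite{MZ2}. These works first conjugate the operator by a paracontrolled map, so that its difference with the smooth operator is of lower order. In \cite{Mac2}, this step takes weighted paraproduct and commutator estimates, an elliptic regularity theorem and the inversion of a truncated paracontrolled ansatz. The recent paper \cite{MZ2} suggests that paracontrolled calculus may be unavoidable here. The arguments of \cite{TV,DLTV} do without it, but they apply to a regularized noise, with constants that diverge logarithmically as the regularization is removed.

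We show that the form \eqref{Eq:Form} is enough. The transformed operator $\rho^{-1}A\rho$ is hard to compare with $H$ for one reason: to pair $\rho^{-1}A(\rho v)$ with a smooth function $\phi$, one would insert $w=\phi/\rho^2$ in \eqref{Eq:Form}, and this function need not belong to $\H^1$. If $\phi$ has frequency at most $N$, we insert $w=\phi/m_N$ instead, where $m_N$ is $\rho^2$ mollified at scale $1/N$. The error is estimated by the Cauchy-Schwarz inequality (Lemma \ref{Lem:Comparison}). We apply this to data cut off by the spectral projectors of $A$ itself, which commute with the flow, and obtain the following result.

\begin{theo}[Strichartz estimates]\label{Th:Strichartz}
Assume \eqref{Eq:Noise}. Let $\frac1p+\frac1r=\frac12$ with $2\le r<+\infty$, and let
$$0\le\alpha<2-\kappa-\frac2p,\qquad \alpha+\frac{1+\kappa}{p}<\sigma<2 .$$
For every $T>0$, there is $C>0$ such that
$$\forall u_0\in\D^{\sigma,2},\quad \left|\e^{\ii tA}u_0\right|_{\L^p((-T,T),\D^{\alpha,r})}\le C|u_0|_{\D^{\sigma,2}} .$$
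\end{theo}

As $p>2$, this contains \cite[Theorem 1.1]{Mac2}, which is the case $\alpha<1-2\kappa$ and $\sigma=\alpha+\frac1p+\kappa+\eps$. A contraction argument then gives the main theorem. Solutions are meant in the sense of Duhamel's formula, and
$$Y_T=\L^\infty((0,T),\W^{\alpha,2})\cap\L^p((0,T),\L^\infty).$$

\begin{theo}[Local wellposedness]\label{Th:LWP}
Assume \eqref{Eq:Noise}. Let $\lambda\in\R$, $\gamma\in\N^*$, $2\gamma<p<+\infty$ and
\begin{equation}\label{Eq:Range}
1-\frac{1-\kappa}{p}<\alpha\le1-\kappa .
\end{equation}
For each $u_0\in\W^{\alpha,2}$, equation \eqref{Eq:AGP} has a unique maximal solution $u\in\mathcal C(I,\W^{\alpha,2})\cap\L^p_{loc}(I,\L^\infty)$, where $I=[0,T_+)$. It has the following properties.
\begin{enumerate}
\item Let $c=\frac{2\gamma p}{p-2\gamma}$ and $T_0>0$. There are $C_1,C_2>0$, independent of $u_0$, such that
$$T=\min\left(T_0,\,C_1|u_0|_{\W^{\alpha,2}}^{-c}\right)\quad\Longrightarrow\quad T<T_+\ \text{ and }\ |u|_{Y_T}\le C_2|u_0|_{\W^{\alpha,2}} .$$
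\item If $T_+<+\infty$, then $|u(t)|_{\W^{\alpha,2}}\to+\infty$ as $t\to T_+$.
\item If $u_0^n\to u_0$ in $\W^{\alpha,2}$ and $0<T<T_+$, then the corresponding solutions $u^n$ exist on $[0,T]$ for large $n$, and $u^n\to u$ in $Y_T$.
\end{enumerate}
\end{theo}

The range \eqref{Eq:Range} contains the range $1-\frac1p+\kappa<\alpha<1-\kappa$ of \cite[Theorem 1.2]{Mac2}. It allows every $\gamma$ with $2\gamma<\frac{1-\kappa}{\kappa}$, instead of $2\gamma<\frac1{2\kappa}$. We also do not need $(Y,Z)$ to be a limit of smooth pairs.

\begin{rem}
In \cite{Mac2}, the first property is printed with $T=C_1|u_0|_{\W^{\alpha,2}}^{-c}$, without the minimum. For data whose norm is bounded from below, that form follows from ours by decreasing $C_1$. For data tending to $0$ it cannot hold, so the minimum is a necessary correction. Indeed, $A$ has an eigenfunction $f\in\D^{1,2}\subset\W^{\alpha,2}$, because $\D^{1,2}$ embeds compactly in $\L^2$. For $\lambda=0$ and $u_0=\eps f$, one has $|u|_{\L^p((0,T),\L^\infty)}=\eps T^{1/p}|f|_{\L^\infty}$, and this is not $O(\eps)$ if $T\to+\infty$ as $\eps\to0$.
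\end{rem}

Several ingredients of the proof have a history. Smoothing rough coefficients at a scale tied to the frequency goes back to \cite{BC,Tataru}, and was used for Schr\"odinger equations with Lipschitz metrics in \cite{Anton,BSS}. Lemma \ref{Lem:ShortTime} is the time-splitting argument recalled above. Huang and Sogge \cite{HS} treat singular potentials through estimates for approximate solutions of the unperturbed equation and a localization in time frequency, which plays the role of our spectral cut-off. The weak formulation with weight $\rho^2$ is used in \cite{MZ2} to define energy solutions. What we add is Section \ref{Sub:Comparison}, which replaces the paracontrolled analysis. No result of \cite{Mac2} is used. Besides basic spectral theory, interpolation and the classical Sobolev inequalities, we rely on three published estimates, none of which involves the noise: \eqref{Eq:NormEquiv}, \eqref{Eq:KatoPonce} and \eqref{Eq:StrichartzH}.

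\subsection*{Notations and conventions}

\begin{itemize}
\item Function spaces are over $\R^2$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The Bessel potential spaces are $\H^{\sigma,r}$, and $\H^\sigma=\H^{\sigma,2}$.
\item $(f,g)=\int f\overline g\d x$, while $\langle\cdot,\cdot\rangle$ is the bilinear duality bracket. The real form used in \cite{Mac2} is the real part of \eqref{Eq:Form} and defines the same operator.
\item $|f|_\sigma$ is short for $|f|_{\W^{\sigma,2}}$. In particular, $|f|_0=|f|_{\L^2}$.
\item The constants implied by $\lesssim$ and $\approx$ may depend on $(Y,Z)$ and on the fixed parameters. They never depend on the frequencies $M,N$.
\end{itemize}

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Hermite-Sobolev spaces}

For $\sigma\in\R$ and $1<r<+\infty$, the space $\W^{\sigma,r}$ consists of the tempered distributions for which $|f|_{\W^{\sigma,r}}=|(-H)^{\sigma/2}f|_{\L^r}$ is finite. Its dual is $\W^{-\sigma,r'}$, where $\frac1r+\frac1{r'}=1$. By \cite{DG},
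\begin{equation}\label{Eq:NormEquiv}
|f|_{\W^{\sigma,r}}\approx|f|_{\H^{\sigma,r}}+|\langle x\rangle^\sigma f|_{\L^r}\qquad(\sigma\ge0,\ 1<r<+\infty).
\end{equation}
The form of $-H$ is
$$h(v,w)=\int_{\R^2}\left(\nabla v\cdot\nabla\overline w+|x|^2v\overline w\right)\d x,\qquad h(v,v)=|v|_1^2 .$$
For $N\ge1$, let $P_N=\mathbf 1_{[0,N^2]}(-H)$, an orthogonal projector of finite rank. Since $-H\ge2$, the spectral theorem shows that the norms $|\cdot|_\sigma$ increase with $\sigma$, that $|f|_\kappa\le|f|_1^\kappa|f|_0^{1-\kappa}$, and that
\begin{equation}\label{Eq:Bernstein}
|P_Nf|_{\sigma'}\le N^{\sigma'-\sigma}|f|_\sigma,\qquad |(1-P_N)f|_{\sigma}\le N^{\sigma-\sigma'}|f|_{\sigma'}\qquad(\sigma\le\sigma').
\end{equation}

\subsection{Product rules}

Let $\sigma\ge0$, $2<\ell\le+\infty$ and $\frac1r=\frac12+\frac1\ell$. The Kato-Ponce inequality \cite[Theorem 1.4]{GK} gives
\begin{equation}\label{Eq:KatoPonce}
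|fg|_{\H^{\sigma,r}}\lesssim|f|_{\H^\sigma}|g|_{\L^\ell}+|f|_{\L^\ell}|g|_{\H^\sigma}.
\end{equation}
As $|\langle x\rangle^\sigma fg|_{\L^r}\le|\langle x\rangle^\sigma f|_{\L^2}|g|_{\L^\ell}$, we deduce from \eqref{Eq:NormEquiv} that
\begin{equation}\label{Eq:Product}
|fg|_{\W^{\sigma,r}}\lesssim|f|_\sigma|g|_{\L^\ell}+|f|_{\L^\ell}|g|_\sigma .
\end{equation}

\begin{lemme}\label{Lem:Multiplier}
Let $0<\sigma<\beta<1$. Multiplication by a bounded $\beta$-H\"older function $g$ is bounded on $\W^{\sigma,2}$.
\end{lemme}

\begin{proof}
By \eqref{Eq:NormEquiv} and the description of $\H^\sigma$ by differences,
$$|f|_\sigma^2\approx|\langle x\rangle^\sigma f|_0^2+\iint\frac{|f(x)-f(y)|^2}{|x-y|^{2+2\sigma}}\d x\d y .$$
Now $|(gf)(x)-(gf)(y)|\lesssim|f(x)-f(y)|+\min(1,|x-y|^\beta)|f(y)|$, and $\min(1,|z|^{2\beta})|z|^{-2-2\sigma}$ is integrable on $\R^2$.
\end{proof}

\section{Construction of the operator}

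\subsection{The quadratic form}

Let $m=\rho^2$. We split \eqref{Eq:Form} as
\begin{equation}\label{Eq:Split}
a(\rho v,\rho w)=\int_{\R^2}\left(\nabla v\cdot\nabla\overline w+|x|^2v\overline w\right)m\d x-b(v,w),
\end{equation}
where
$$b(v,w)=\int_{\R^2}|x|^2Ymv\overline w\d x+\langle Z,mv\overline w\rangle .$$
The next lemma contains all that we use about the noise.

\begin{lemme}\label{Lem:Noise}
Let $\beta=1-s-\frac2q$, so that $1-\kappa<\beta<1$.
\begin{enumerate}
\item The functions $\rho^{\pm1}$ and $m^{\pm1}$ are bounded and $\beta$-H\"older. In particular, $\D^{\sigma,2}=\W^{\sigma,2}$ with equivalent norms for $0\le\sigma\le1-\kappa$.
\item For $v,w\in\W^{1,2}$, one has $|b(v,w)|\lesssim|v|_1|w|_\kappa$.
\end{enumerate}
\end{lemme}

\begin{proof}
By \eqref{Eq:NormEquiv} and Sobolev's embedding, $Y\in\H^{1-s,q}$ is bounded and $\beta$-H\"older. Together with Lemma \ref{Lem:Multiplier}, this proves the first point.

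Next, compare $Y(x)$ with the mean of $Y$ over the ball $B$ of centre $x$ and radius $\langle x\rangle^{-1}$. Since $\langle\cdot\rangle^{1-s}Y\in\L^q$,
$$|Y(x)|\lesssim\langle x\rangle^{-\beta}+|B|^{-1/q}|Y|_{\L^q(B)}\lesssim\langle x\rangle^{-\beta}+\langle x\rangle^{\frac2q-(1-s)}\lesssim\langle x\rangle^{\kappa-1}.$$
The integral in $b$ is therefore bounded by a multiple of $|xv|_0|\langle x\rangle^\kappa w|_0\lesssim|v|_1|w|_\kappa$. For the bracket, let $\frac1\ell=\frac12-\frac1q$. Then $\W^{\kappa,2}\subset\H^\kappa\subset\L^\ell$, because $\frac2q<\kappa$. As $s<\kappa<\beta$, \eqref{Eq:Product} and Lemma \ref{Lem:Multiplier} give
$$|\langle Z,mv\overline w\rangle|\lesssim|mv\overline w|_{\W^{s,q'}}\lesssim|mv|_\kappa|w|_\kappa\lesssim|v|_1|w|_\kappa .\qedhere$$
\end{proof}

In particular, $|b(v,v)|\lesssim|v|_1^{1+\kappa}|v|_0^{1-\kappa}$. By Young's inequality, $a(\rho v,\rho v)+\delta|\rho v|_0^2\approx|v|_1^2$ for some $\delta>0$. The Hermitian form $a$ is thus densely defined, closed and bounded from below. The representation theorems \cite[Section VI.2]{Kato} provide a self-adjoint operator $A\le\delta$ with $\mathrm D(A)\subset\D^{1,2}=\mathrm D((\delta-A)^{1/2})$, such that $a(u,u')=-(Au,u')$ for $u\in\mathrm D(A)$ and $u'\in\D^{1,2}$, and
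\begin{equation}\label{Eq:FormDomain}
|(\delta-A)^{1/2}\rho v|_0\approx|v|_1 .
\end{equation}
For $M\ge1$, let $E_M=\mathbf 1_{(-\infty,M^2]}(-A)$. If $u=\rho v$ is in the range of $E_M$, then $u\in\mathrm D(A)$ and
\begin{equation}\label{Eq:Localized}
|v|_0\approx|u|_0,\qquad |v|_1\lesssim M|u|_0,\qquad |Au|_0\lesssim M^2|u|_0 .
\end{equation}

\subsection{Comparison with the Hermite operator}\label{Sub:Comparison}

Fix a nonnegative $\varphi\in\mathcal C_c^\infty(\R^2)$ of integral $1$. For $N\ge1$, let $m_N=m*N^2\varphi(N\,\cdot)$. Since $m$ is $(1-\kappa)$-H\"older,
\begin{equation}\label{Eq:Mollify}
0<\inf m\le m_N\le\sup m,\qquad |m-m_N|_{\L^\infty}\lesssim N^{\kappa-1},\qquad |\nabla m_N|_{\L^\infty}\lesssim N^\kappa .
\end{equation}

\begin{lemme}\label{Lem:Comparison}
For $N\ge1$ and $v,w\in\W^{1,2}$,
$$\left|a(\rho v,\rho w)-h(v,m_Nw)\right|\lesssim N^{\kappa-1}|v|_1\left(|w|_1+N|w|_0\right).$$
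\end{lemme}

\begin{proof}
By \eqref{Eq:Split} and the Leibniz rule, the difference equals
$$\int_{\R^2}(m-m_N)\left(\nabla v\cdot\nabla\overline w+|x|^2v\overline w\right)\d x-\int_{\R^2}\overline w\,\nabla v\cdot\nabla m_N\d x-b(v,w).$$
By \eqref{Eq:Mollify} and Lemma \ref{Lem:Noise}, it is bounded by a multiple of $|v|_1\left(N^{\kappa-1}|w|_1+N^\kappa|w|_0+|w|_\kappa\right)$. Finally, $|w|_\kappa\le N^{\kappa-1}|w|_1^\kappa(N|w|_0)^{1-\kappa}\le N^{\kappa-1}(|w|_1+N|w|_0)$.
\end{proof}

We use this lemma twice. In the first application, $v$ is localized for $A$ and the test function is localized for $H$.

\begin{prop}\label{Prop:Quasimode}
Let $1\le M\le N$ and let $u=\rho v$ be in the range of $E_M$. Then
\begin{align}
\left|HP_Nv-P_N\rho^{-1}Au\right|_0&\lesssim N^\kappa M|u|_0,\label{Eq:Quasimode}\\
\left|(P_N-P_{N/2})v\right|_0&\lesssim(M/N)^{2-\kappa}|u|_0\qquad\text{if }N\ge2M.\label{Eq:Tail}
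\end{align}
\end{prop}

\begin{proof}
We may assume $|u|_0=1$. Let $\phi=P_N\phi$ with $|\phi|_0=1$, and set $w=\phi/m_N$. By \eqref{Eq:Bernstein} and \eqref{Eq:Mollify}, $|w|_1+N|w|_0\lesssim N$. We have
$$h(v,m_Nw)=-(HP_Nv,\phi),\qquad a(\rho v,\rho w)=-\left(\rho^{-1}Au,\tfrac m{m_N}\phi\right),$$
and therefore
$$\left(HP_Nv-P_N\rho^{-1}Au,\phi\right)=\big[a(\rho v,\rho w)-h(v,m_Nw)\big]+\left(\rho^{-1}Au,\tfrac{m-m_N}{m_N}\phi\right).$$
By Lemma \ref{Lem:Comparison}, \eqref{Eq:Localized} and \eqref{Eq:Mollify}, the two terms on the right are $O(N^\kappa M)$ and $O(N^{\kappa-1}M^2)$. As $M\le N$, taking the supremum over $\phi$ proves \eqref{Eq:Quasimode}. It follows that
$$\tfrac{N^2}4\left|(P_N-P_{N/2})v\right|_0\le|HP_Nv|_0\lesssim M^2+N^\kappa M\lesssim N^\kappa M^{2-\kappa},$$
which is \eqref{Eq:Tail}.
\end{proof}

In the second application, the two roles are exchanged.

\begin{prop}\label{Prop:Data}
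For $0\le\sigma\le2-\kappa$, $N\ge1$ and $f\in\W^{\sigma,2}$,
$$\left|(E_{2N}-E_N)\rho f\right|_0\lesssim N^{-\sigma}|f|_\sigma .$$
\end{prop}

\begin{proof}
Let $Q=E_{2N}-E_N$ and $\phi=P_Nf$. By \eqref{Eq:Bernstein}, $|Q\rho(f-\phi)|_0\lesssim N^{-\sigma}|f|_\sigma$, so it remains to bound $Q\rho\phi$. Let $u=\rho w$ be in the range of $Q$, with $|u|_0=1$. By \eqref{Eq:Localized}, $|w|_0\lesssim1$ and $|w|_1\lesssim N$. Lemma \ref{Lem:Comparison} and \eqref{Eq:Bernstein} then give
\begin{align*}
|(AQ\rho\phi,u)|=|a(\rho\phi,\rho w)|&\lesssim|(H\phi,m_Nw)|+N^\kappa|\phi|_1\\
&\lesssim|\phi|_2+N^\kappa|\phi|_1\lesssim N^\kappa|\phi|_{2-\kappa}\le N^{2-\sigma}|f|_\sigma .
\end{align*}
Taking the supremum over $u$, we get $N^2|Q\rho\phi|_0\le|AQ\rho\phi|_0\lesssim N^{2-\sigma}|f|_\sigma$.
\end{proof}

\section{Anderson-Gross-Pitaevskii equation}

\subsection{The linear equation}

The unitary group $\e^{\ii tA}$ commutes with each $E_M$. It also preserves the spaces in which we solve \eqref{Eq:AGP}.

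\begin{lemme}\label{Lem:Group}
For $0\le\alpha\le1-\kappa$, the group $(\e^{\ii tA})_{t\in\R}$ is uniformly bounded and strongly continuous on $\W^{\alpha,2}$.
\end{lemme}

\begin{proof}
The group $\rho^{-1}\e^{\ii tA}\rho$ has these two properties on $\L^2$, and on $\W^{1,2}$ by \eqref{Eq:FormDomain}. By interpolation and density, it has them on $\W^{\alpha,2}$. By Lemma \ref{Lem:Noise}, $\rho^{\pm1}$ is bounded on this space.
\end{proof}

\subsection{Strichartz inequalities}

Let $\frac1p+\frac1r=\frac12$ with $2\le r<+\infty$. The harmonic oscillator satisfies the classical estimate
\begin{equation}\label{Eq:StrichartzH}
\left|\e^{\ii tH}f\right|_{\L^p((0,1),\L^r)}\lesssim|f|_0 ,
\end{equation}
a consequence of Mehler's formula and the $TT^*$ argument (see \cite{Carles,KeelTao}). It extends to approximate solutions as follows.

\begin{lemme}\label{Lem:ShortTime}
Let $T>0$, $0<\tau\le1$ and $g\in\mathcal C^1(\R,\W^{2,2})$, and set $G=(\ii\p_t+H)g$. Then, with a constant independent of $\tau$,
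$$|g|_{\L^p((-T,T),\L^r)}\lesssim\tau^{-1/p}\sup_{t\in\R}\big(|g(t)|_0+\tau|G(t)|_0\big).$$
\end{lemme}

\begin{proof}
On $J=(t_0,t_0+\tau)$, we have $g(t)=\e^{\ii(t-t_0)H}g(t_0)-\ii\int_{t_0}^t\e^{\ii(t-t')H}G(t')\d t'$. By \eqref{Eq:StrichartzH} and Minkowski's inequality, $|g|_{\L^p(J,\L^r)}\lesssim|g(t_0)|_0+\int_J|G(t')|_0\d t'$. At most $(2T+1)/\tau$ such intervals are needed to cover $(-T,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Strichartz}]
Suppose first that $u_0=E_Mu_0$ for some $M\ge1$, and that $|u_0|_0=1$. Then $u(t)=\e^{\ii tA}u_0$ is a unit vector in the range of $E_M$ for all $t$. The function $v=\rho^{-1}u$ belongs to $\mathcal C^1(\R,\L^2)$ and satisfies $\ii\p_tv=-\rho^{-1}Au$. For $j\ge0$, let $N_j=2^jM$, and define
$$\Pi_0=P_M,\qquad \Pi_j=P_{N_j}-P_{N_{j-1}}\quad(j\ge1),\qquad g_j=(-H)^{\alpha/2}\Pi_jv .$$
Note that $(\ii\p_t+H)g_j=(-H)^{\alpha/2}\Pi_j\left(HP_{N_j}v-P_{N_j}\rho^{-1}Au\right)$. By Proposition \ref{Prop:Quasimode}, and by $|v|_0\lesssim1$ when $j=0$, we have uniformly in time
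$$|g_j|_0\lesssim N_j^\alpha\,2^{-j(2-\kappa)},\qquad |(\ii\p_t+H)g_j|_0\lesssim N_j^\alpha\,2^{j\kappa}M^{1+\kappa}.$$
We apply Lemma \ref{Lem:ShortTime} with $\tau=4^{-j}M^{-1-\kappa}$, which balances its two terms, and obtain
$$|\Pi_jv|_{\L^p((-T,T),\W^{\alpha,r})}=|g_j|_{\L^p((-T,T),\L^r)}\lesssim M^{\alpha+\frac{1+\kappa}p}\,2^{-j\left(2-\kappa-\frac2p-\alpha\right)} .$$
This is summable in $j$ by the assumption on $\alpha$, and $v(t)=\sum_j\Pi_jv(t)$ in $\L^2$. Hence
\begin{equation}\label{Eq:Dyadic}
\forall u_0\in\L^2,\quad\left|\e^{\ii tA}E_Mu_0\right|_{\L^p((-T,T),\D^{\alpha,r})}\lesssim M^{\alpha+\frac{1+\kappa}p}|E_Mu_0|_0 .
\end{equation}

Now let $u_0=\rho f$ with $f\in\W^{\sigma,2}$. Since $\alpha+\frac{1+\kappa}p\le\alpha+\frac2p<2-\kappa$, we may decrease $\sigma$ so that $\sigma\le2-\kappa$. In $\L^2$,
$$u_0=E_1u_0+\sum_{N\in\{1,2,4,\dots\}}(E_{2N}-E_N)u_0 .$$
Apply \eqref{Eq:Dyadic} to each term, with $M=1$ and $M=2N$ respectively. By Proposition \ref{Prop:Data},
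$$\left|\e^{\ii tA}u_0\right|_{\L^p((-T,T),\D^{\alpha,r})}\lesssim|f|_0+\sum_{N\in\{1,2,4,\dots\}}N^{\alpha+\frac{1+\kappa}p-\sigma}|f|_\sigma\lesssim|f|_\sigma .\qedhere$$
\end{proof}

\subsection{The nonlinear equation}

Let $\lambda,\gamma,p,\alpha$ and $T_0$ be as in Theorem \ref{Th:LWP}. We work in the Banach space $X_T=\mathcal C([0,T],\W^{\alpha,2})\cap Y_T$, with the norm of $Y_T$.

\begin{cor}\label{Cor:Linear}
There is $K>0$ such that, for $0<T\le T_0$, $u_0\in\W^{\alpha,2}$ and $G\in\L^1((0,T),\W^{\alpha,2})$, the function
$$u(t)=\e^{\ii tA}u_0+\ii\int_0^t\e^{\ii(t-t')A}G(t')\d t'$$
belongs to $X_T$ and satisfies $|u|_{Y_T}\le K\left(|u_0|_\alpha+|G|_{\L^1((0,T),\W^{\alpha,2})}\right)$.
\end{cor}

\begin{proof}
The continuity and the bound in $\W^{\alpha,2}$ follow from Lemma \ref{Lem:Group}. Let $\frac1r=\frac12-\frac1p$, which is positive since $p>2\gamma\ge2$. By \eqref{Eq:Range}, we can choose $\alpha'$ with
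$$\frac2r=1-\frac2p<\alpha'<\alpha-\frac{1+\kappa}p .$$
Then $\D^{\alpha',r}\subset\L^\infty$ by Sobolev's embedding, and $\alpha'<1-\kappa<2-\kappa-\frac2p$. Theorem \ref{Th:Strichartz} and the equality $\D^{\alpha,2}=\W^{\alpha,2}$ give $|\e^{\ii tA}u_0|_{\L^p((0,T_0),\L^\infty)}\lesssim|u_0|_\alpha$. The integral term is handled by the same bound and Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:LWP}]
Let $F(u)=\lambda u^{\gamma+1}\overline u^{\gamma}$ and $\theta=1-\frac{2\gamma}p>0$. Solutions of \eqref{Eq:AGP} are the fixed points of
$$\Phi(u)(t)=\e^{\ii tA}u_0+\ii\int_0^t\e^{\ii(t-t')A}F(u(t'))\d t' .$$

\emph{Uniqueness.} Two solutions $u,\tilde u\in X_T$ with the same initial value satisfy
$$|u(t)-\tilde u(t)|_0\lesssim\int_0^t\left(|u(t')|_{\L^\infty}+|\tilde u(t')|_{\L^\infty}\right)^{2\gamma}|u(t')-\tilde u(t')|_0\d t' .$$
The first factor is integrable because $p>2\gamma$, so $u=\tilde u$ by Gronwall's lemma.

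\emph{Existence.} Iterating \eqref{Eq:Product} with $\ell=+\infty$ gives
$$|f_0\cdots f_{2\gamma}|_\alpha\lesssim\sum_{k}|f_k|_\alpha\prod_{l\neq k}|f_l|_{\L^\infty}.$$
The difference $F(u)-F(\tilde u)$ is a sum of such products. In each of them, up to complex conjugation, one factor is $u-\tilde u$ and the others are $u$ or $\tilde u$. By H\"older's inequality in time, there is $K'>0$ such that
$$|F(u)-F(\tilde u)|_{\L^1((0,T),\W^{\alpha,2})}\le K'T^\theta\left(|u|_{Y_T}+|\tilde u|_{Y_T}\right)^{2\gamma}|u-\tilde u|_{Y_T}.$$
For $R>0$, let
$$T(R)=\min(T_0,C_1R^{-c}),\qquad c=\frac{2\gamma}\theta,\qquad C_1=\left(2KK'(4K)^{2\gamma}\right)^{-1/\theta}.$$
If $T\le T(R)$, then $KK'T^\theta(4KR)^{2\gamma}\le\frac12$. If moreover $|u_0|_\alpha\le R$, Corollary \ref{Cor:Linear} shows that $\Phi$ is $\frac12$-Lipschitz on the closed ball of radius $2KR$ in $X_T$, and that $|\Phi(0)|_{Y_T}\le KR$. So $\Phi$ maps this ball into itself and has a fixed point there. By the same estimates, the solutions with data $u_0,\tilde u_0$ of norm at most $R$ satisfy
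\begin{equation}\label{Eq:Lipschitz}
|u-\tilde u|_{Y_T}\le2K|u_0-\tilde u_0|_\alpha\qquad\text{for }T\le T(R).
\end{equation}

\emph{The maximal solution.} By uniqueness, the local solutions glue into a maximal one. Its interval has the form $[0,T_+)$, since a solution on $[0,T]$ can be restarted at time $T$. Taking $R=|u_0|_\alpha$ proves the first property with $C_2=2K$; the case $u_0=0$ is trivial. Restarting at time $t<T_+$ gives
$$T_+-t>\min\left(T_0,\,C_1|u(t)|_\alpha^{-c}\right),$$
which proves the second property.

For the third, let $R=1+\sup_{[0,T]}|u(t)|_\alpha$ and choose $0=t_0<\dots<t_L=T$ with steps at most $T(R)$. Suppose that $u^n$ exists up to time $t_k$ for large $n$, and that $u^n(t_k)\to u(t_k)$ in $\W^{\alpha,2}$. Then $|u^n(t_k)|_\alpha\le R$ for large $n$, so $u^n$ extends to $[t_k,t_{k+1}]$. By \eqref{Eq:Lipschitz}, it converges to $u$ in $\mathcal C([t_k,t_{k+1}],\W^{\alpha,2})\cap\L^p((t_k,t_{k+1}),\L^\infty)$. Induction on $k$ ends the proof.
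\end{proof}

\end{document}
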